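\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\hg}{\mathfrak{h}_{g,1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Out}{\mathop{\mathrm{Out}}\nolimits}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}
\newcommand{\Lie}{\mathrm{Lie}}

\title[A closed formula for an abelian quotient]
{A closed formula for the weight $12$ abelian quotient of the symplectic derivation Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morita, Sakasai and Suzuki found by computer an invariant abelian quotient of weight $12$ of the symplectic derivation Lie algebra $\hg$. We give a one-line formula for it and prove by hand that it vanishes on brackets and is non-trivial for all $g\ge 2$. For its uniqueness when $g\ge 8$ we still rely on a machine computation of Bartholdi.
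\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be the standard $2g$-dimensional representation of $\Sp=\Sp(2g,\Q)$, and let $\hg$ be the Lie algebra of symplectic derivations of the free Lie algebra on $H$. By a theorem of Kontsevich \cite{k1,k2}, the weight $2n-2$ part of its stable abelianization is $H^{2n-3}(\Out F_n;\Q)$, the cohomology of $\Out F_n$ in the virtual cohomological dimension.

What is known about these groups comes mostly from computers. They vanish for $n\le 6$ (see Ohashi \cite{oh}). Bartholdi \cite{bar} found that the group for $n=7$ is $1$-dimensional, and Grego, V\'itek and Willwacher \cite{gvw} have recently reached $n=8,9$. Morita, Sakasai and Suzuki \cite{mss} realized Bartholdi's class by a cocycle $\hg(12)\to\Q$ and showed that it is non-trivial already for $g\ge2$, a fact with a topological application due to Massuyeau and Sakasai \cite{ms}. Their cocycle is a combination of $647$ contractions, found and verified by machine.

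The purpose of this paper is to replace that combination by the formula \eqref{eq:theta} below. The cocycle property then follows from a sign-reversing involution, and the non-triviality from an integral over plane paths. In particular $H^{11}(\Out F_7;\Q)\neq0$ is proved without a computer. We know of no earlier such proof.

On one point we fall short of an independent proof of the theorem of \cite{mss}. Its last assertion is that this quotient is the only one for $g\ge8$. We deduce that assertion from the theorems of Kontsevich and Bartholdi, and the latter contains its whole difficulty. By hand we only bound the dimension by $35$. Nothing else in the paper uses a machine computation, and no result of \cite{mss} is used.

Several ideas are borrowed. Deleting a leaf and recording which cycles pass by it underlies Morita's trace \cite{mo} and its higher rank versions, due to Conant, Kassabov and Vogtmann \cite{ckv} and Conant \cite{co}. Flags of subgraphs describe the boundary of Outer space in Bestvina and Feighn \cite{bf}. Our involution imitates the cancellation of flags behind the relations among modular symbols \cite{ar}. The passage from words to paths is Chen's \cite{chen}, and the reordering in Subsection \ref{sub:dim} is modelled on Chu's normal form for flat virtual tangles \cite{chu}.

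\section{The symplectic derivation Lie algebra and trees}

Let $\mu$ be the symplectic form on $H$ and $a_1,b_1,\dots,a_g,b_g$ a symplectic basis. Write $\mathcal L_k$ for the degree $k$ part of the free Lie algebra on $H$. The degree $k$ part $\hg(k)$ of $\hg$ is the kernel of the bracket $H\otimes\mathcal L_{k+1}\to\mathcal L_{k+2}$, and $\hg^+=\bigoplus_{k\ge1}\hg(k)$.

All our \emph{trees} have vertices of valence $1$ or $3$, with a cyclic order at each trivalent vertex. Once a leaf $\ell$ is chosen as the root, a tree $t$ reads as a Lie monomial $t_\ell$ in the other leaves. The cyclic order at a vertex $[X,Y]$ is ($X$, $Y$, root). If $t$ has $k+2$ leaves, colored by vectors $h_\ell\in H$, we identify it with $\sum_\ell h_\ell\otimes t_\ell\in\hg(k)$. It is standard \cite{k1,lev,cv} that colored trees span $\hg(k)$ and that, up to a global sign convention,
\begin{equation}\label{eq:br}
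[t,t']=\sum_{\ell\in t,\ \ell'\in t'}\mu(h_\ell,h_{\ell'})\,
(\text{$t$ and $t'$ glued along $\ell$ and $\ell'$}).
\end{equation}
Joining the roots of two Lie monomials defines a symmetric bilinear operation $\langle P,Q\rangle$ with $\langle[P,Q],R\rangle=\langle P,[Q,R]\rangle$.

We study the space
\[
W_g=\Bigl(\hg(12)\Big/\sum_{i=1}^{11}[\hg(i),\hg(12-i)]\Bigr)_{\Sp}
\cong H_1(\hg^+)_{12}^{\Sp}.
\]
By classical invariant theory, $(H^{\otimes2k})_{\Sp}$ is independent of $g\ge k$ and is spanned by the permutations of $a_1\otimes b_1\otimes\dots\otimes a_k\otimes b_k$. The spaces $\hg(i)\otimes\hg(12-i)$ and $\hg(12)$ are natural direct summands of $H^{\otimes16}$ and $H^{\otimes14}$. Hence $W_g\to W_{g+1}$ is an isomorphism for $g\ge8$.

\section{Main results}

The following is the theorem of Morita, Sakasai and Suzuki.

\begin{thm}\label{thm:main}
There is an $\Sp$-invariant linear map $C:\hg(12)\to\Q$ with the following properties.
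\begin{enumerate}
\item $C$ vanishes on $\sum_{i=1}^{11}[\hg(i),\hg(12-i)]$.
\item $C$ is non-trivial for every $g\ge2$, so it induces a surjection $\widetilde C:W_g\to\Q$.
\item $\widetilde C$ is an isomorphism for $g\ge8$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are proved from scratch. Part (3) uses \cite{bar}, without which we obtain only the following.

\begin{prop}\label{prop:35}
For $g\ge8$ we have $1\le\dim W_g\le35$.
\end{prop}

\section{Method of proof}

\subsection{The map $C$}

A \emph{marking} of a tree with $14$ leaves is a labelling of the leaves by $1,\bar1,\dots,7,\bar7$. Gluing each $i$ to $\bar i$ produces a trivalent graph $G$. Let $z_i$ be the cycle that runs through the tree from $i$ to $\bar i$ and closes up there, and put $G_j=z_1\cup\dots\cup z_j$.

We attach a number $\theta$ to each marked tree. If some $G_j$ is disconnected, then $\theta=0$. Otherwise, for $j\ge2$, the cycle $z_j$ meets $G_{j-1}$ in an arc, so it enters $G_{j-1}$ at one vertex and leaves it at another. At either vertex, write the cyclic order as $(\eta_0,\eta_1,\eta_2)$ with $\eta_0$ outside $G_{j-1}$, and call the passage from $\eta_1$ to $\eta_2$ positive. For $i<j$, let $u_{ji}$ be $1$, $-1$ or $0$ according as $z_i$ passes the entry vertex positively, negatively or not at all. Define $v_{ji}$ in the same way at the exit vertex. Put $A_j=u_{j1}v_{j1}$ and $B_j=u_{j1}v_{j2}+u_{j2}v_{j1}$, and define
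\begin{equation}\label{eq:theta}
\theta=A_2\,(A_3B_4-B_3A_4)\,
\det(u_{5i},v_{5i})_{i\le2}\;
\det(u_{6i},v_{6i},u_{7i},v_{7i})_{i\le4}.
\end{equation}
For a colored tree $t$ with $14$ leaves, set
\begin{equation}\label{eq:C}
C(t)=2^{-7}\sum_{\text{markings}}\theta\,\prod_{i=1}^7\mu(h_i,h_{\bar i}).
\end{equation}

\begin{lem}\label{lem:lie}
Take $\bar1$ as the root. Then $\theta$ extends to a linear function on the multilinear Lie polynomials in the letters $1,2,\bar2,\dots,7,\bar7$.
\end{lem}

\begin{proof}
Choose scalars $\lambda_i,\lambda_i'$ for $i<7$. On the free Lie algebra on the letters of index less than $7$, let $d$ be the derivation multiplying the letter $i$ by $\lambda_i$ and the letter $\bar i$ by $-\lambda_i$. Define $d'$ likewise from the $\lambda'_i$. Since $d$ and $d'$ commute, the substitution $7\mapsto d$, $\bar7\mapsto d'$ is a homomorphism to a semidirect product. It kills a monomial in which $7$ and $\bar7$ are bracketed with each other. In any other monomial it deletes these two letters and multiplies the result by $(\sum_iu_{7i}\lambda_i)(\sum_iv_{7i}\lambda_i')$.

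Repeat this for $j=6,\dots,2$, with new scalars each time. A monomial goes to $0$ if some $G_j$ is disconnected. Otherwise it goes to the letter $1$ times a polynomial in the scalars, whose coefficients are the products $\prod_{j=2}^7u_{ji_j}v_{ji'_j}$. Now $\theta$ is a fixed linear combination of these coefficients.
\end{proof}

By this lemma, the part of \eqref{eq:C} in which a leaf $\ell$ is labelled $\bar1$ is the value of one fixed linear function on $h_\ell\otimes t_\ell$. So $C$ is a well-defined linear map on $\hg(12)$. It is $\Sp$-invariant because $\mu$ is.

\subsection{Checking that $C$ is a cocycle}

The formula \eqref{eq:theta} is designed to have the following property.

\begin{lem}\label{lem:flag}
Suppose that two marked trees give the same graph $G$, with the same cyclic orders, and that their cycles satisfy
\[
z_j'=\epsilon_jz_j+\sum_{i<j}c_{ji}z_i,\qquad \epsilon_j=\pm1 .
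\]
Then $\theta'=\epsilon_1\cdots\epsilon_7\,\theta$.
\end{lem}

\begin{proof}
The subgraph $G_j$ depends only on the span of $z_1,\dots,z_j$, so it is the same for both trees. Outside $G_{j-1}$ we have $z_j'=\epsilon_jz_j$. Thus the entry and exit vertices are kept if $\epsilon_j=1$ and exchanged if $\epsilon_j=-1$. Apart from this exchange, the vectors $(u_{ji})_i$ and $(v_{ji})_i$ are transformed by the same triangular matrix as the cycles. In particular $A_j'=A_j$ and $B_j'=\epsilon_1\epsilon_2B_j+2\epsilon_1c_{21}A_j$. The four factors of \eqref{eq:theta} are therefore multiplied by
\[
1,\qquad \epsilon_1\epsilon_2,\qquad \epsilon_1\epsilon_2\epsilon_5,\qquad
\epsilon_1\epsilon_2\epsilon_3\epsilon_4\epsilon_6\epsilon_7 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $t,t'$ be colored trees of positive degrees adding up to $12$. By \eqref{eq:br}, $2^7C([t,t'])$ is the sum of $\theta\prod_{i=0}^7\mu(h_i,h_{\bar i})$ over all labellings of their $16$ leaves by $0,\bar0,\dots,7,\bar7$ with $0\in t$ and $\bar0\in t'$. Here $\theta$ is evaluated on the tree obtained by gluing $0$ to $\bar0$.

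Call $i\ge1$ \emph{crossing} if $i$ and $\bar i$ lie in different trees. If no index is crossing, then $G_7$ is disconnected and $\theta=0$. Otherwise let $j$ be the least crossing index. Exchange the labels $\{0,\bar0\}$ with the labels $\{j,\bar j\}$, keeping each label in its own tree. This is an involution, and it preserves $G$ and the product of the $\mu$'s. It fixes $z_i$ for non-crossing $i$, replaces $z_j$ by $-z_j$, and replaces $z_i$ by $z_i\pm z_j$ for crossing $i>j$. By Lemma \ref{lem:flag} it changes the sign of $\theta$. Hence the sum is zero.
\end{proof}

\subsection{Checking that $C$ is non-trivial}

In the free Lie algebra on $x,y$, put
\begin{gather*}
c=[x,y],\qquad e=[x,c],\qquad f=[y,c],\qquad k=[x,e],\\
P=[c,[c,e]],\qquad Q=[f,k].
\end{gather*}
The element $D=\langle P(a_1,a_2),Q(b_1,b_2)\rangle$ lies in $\hg(12)$ for every $g\ge2$. We prove Theorem \ref{thm:main} (2) by showing that
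\[
C(D)=608 .
\]

\medskip\noindent
\emph{Step 1: an integral formula.}
A marking contributes to $C(D)$ only if, for each $i$, the leaves $i$ and $\bar i$ carry the same letter and lie one in $P$ and one in $Q$. Exchanging $i$ and $\bar i$ does not change the contribution, by Lemma \ref{lem:flag}. So we may put $1,\dots,7$ in $P$ and drop the factor $2^{-7}$.

Recall that a multilinear Lie polynomial is the sum of the monomials $[i_1,[i_2,\dots[i_6,1]\dots]]$, each with the coefficient of the word $i_1\cdots i_61$ in its associative expansion. Write $P=P_xx+P_yy$ in the free associative algebra, and use the same notation for other elements. Lemma \ref{lem:lie} gives
\[
C(D)=\Gamma(P_x,Q_x)+\Gamma(P_y,Q_y),
\]
where $\Gamma$ is the following bilinear form on words of length six. Label the positions of the first word by $2,\dots,7$ and those of the second by $\bar2,\dots,\bar7$, so that $j$ and $\bar j$ carry the same letter, and sum $\theta$ over all such labellings. For the tree in question, $u_{j1}=1$, and for $2\le i<j$ the number $u_{ji}$ is $1$ if $j$ stands to the left of $i$ and $0$ otherwise. The same rule in the second word gives $-v_{ji}$. As $\theta$ has degree six in the $v$'s, we ignore this minus sign.

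Identify a polygonal path in the plane $\mathbb Rx\oplus\mathbb Ry$, starting at $0$ and having edge vectors $r_1,\dots,r_n$, with the series $\exp(r_1)\cdots\exp(r_n)$. Every word is a coefficient of such a series. For example, $xyx$ is the coefficient of $\lambda_1\lambda_2\lambda_3$ in $\exp(\lambda_1x)\exp(\lambda_2y)\exp(\lambda_3x)$. We evaluate $\Gamma$ on the degree six parts of two paths $\alpha,\beta$ with endpoints $p,q$. The sum over labellings becomes an integral over six points $s_j$ of $\alpha$ and six points $t_j$ of $\beta$, against $\prod_jd\alpha(s_j)\cdot d\beta(t_j)$.

Integrating over $s_j$ for $j=5,6,7$ turns $(u_{j1},\dots,u_{j4})$ into a coordinate of $(p,\alpha(s_2),\alpha(s_3),\alpha(s_4))$, and similarly for $t_j$ and $v_{ji}$. The two determinants in \eqref{eq:theta} thus become $p\cdot\beta(t_2)-\alpha(s_2)\cdot q$ and $-2\Delta$, where
\[
\Delta=\det\begin{pmatrix}p&\alpha(s_2)&\alpha(s_3)&\alpha(s_4)\\
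q&\beta(t_2)&\beta(t_3)&\beta(t_4)\end{pmatrix}
\]
is a $4\times4$ determinant. Moreover $A_j=1$ and $B_j=\mathbf 1_{s_j<s_2}+\mathbf 1_{t_j<t_2}$. Since $\Delta$ is odd under the exchange of the indices $3$ and $4$, and even under the exchange of $\alpha$ and $\beta$, we obtain
\begin{gather*}
\Gamma(\alpha,\beta)=-4\bigl(K(\alpha,\beta)-K(\beta,\alpha)\bigr),\\
K(\alpha,\beta)=\int_{s_4<s_2}\bigl(p\cdot\beta(t_2)-\alpha(s_2)\cdot q\bigr)\,\Delta\,
\prod_{j=2}^4d\alpha(s_j)\cdot d\beta(t_j).
\end{gather*}

\medskip\noindent
\emph{Step 2: computing the integral.}
Assume first that $p=q=(1,0)$. Write $\alpha=(x,y)$ and $\beta=(x',y')$ in coordinates, and put
\[
I=\int y\,dx,\quad M=\int xy\,dx,\quad J=\int y^2dx,\quad N=\int xy^2dx,
\]
with primes for $\beta$. Put also $I(s)=\int_0^sy\,dx$, $R=Ix-I(s)$ and $\phi=(x^2-x)/2$. The determinant $\Delta$ reduces to the $3\times3$ determinant with rows $x-x'$, $y$, $y'$. Integrating the columns of index $3$ and $4$ gives, with $s=s_2$,
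\[
K=\iint(x'-x)\det\begin{pmatrix}x-x'&0&\phi+I'y\\ y&I&I(s)\\ y'&I'&I'x\end{pmatrix}
(dx\,dx'+dy\,dy').
\]
This determinant is $\Delta_1+\Delta_2$, where
\[
\Delta_1=(x-x')I'R+\phi\,(I'y-Iy'),\qquad \Delta_2=I'y\,(I'y-Iy').
\]
The term with $\Delta_2\,dy\,dy'$ vanishes, since $y$ and $y'$ are zero at both ends. The term with $\Delta_1\,dx\,dx'$ is a bilinear form $K_1$ in the numbers $\int x^ay\,dx$ and $\int x'^by'dx'$. The other two terms are
\begin{align*}
\iint(x'-x)\Delta_2\,dx\,dx'&=I'^2(\tfrac12J-N)-II'(IM'-MI'),\\
\iint(x'-x)\Delta_1\,dy\,dy'&=2I'\!\int(M'-I'x)R\,dy+\int\phi\,(\tfrac12IJ'-I'^2y)\,dy .
\end{align*}
Integration by parts gives
\begin{align*}
\int R\,dy&=J-I^2, & \int xR\,dy&=N-2IM+\tfrac12I^2,\\
\int\phi\,dy&=\tfrac12I-M, & \int\phi y\,dy&=\tfrac14J-\tfrac12N .
\end{align*}
Therefore
\begin{align*}
K={}&K_1+\tfrac14(I'^2J+I^2J')-I^2I'^2\\
&-\tfrac52I'^2N+2I'M'J-\tfrac12IMJ'-3I^2I'M'+5IMI'^2 .
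\end{align*}
Modulo terms linear in the integrals over $\alpha$, it follows that
\[
K(\alpha,\beta)-K(\beta,\alpha)\equiv IM(8I'^2-\tfrac52J')-I^2(8I'M'-\tfrac52N').
\]

To state this invariantly, close up $\alpha$ by a straight segment. For a function $F$ of the point $\zeta=(x,y)$, let $m(F)$ be the integral of $F$ over the plane, weighted by the winding number of this loop. Define $m'$ from $\beta$ in the same way. Green's formula gives $\int x^ay\,dx=-m(x^a)$, $J=-2m(y)$ and $N=-2m(xy)$. Put $q\wedge\zeta=q_1y-q_2x$ and
\[
U=5m'(q\wedge\zeta)+8m'(1)^2,\qquad
V=5m'\bigl((q\wedge\zeta)\zeta\bigr)+8m'(1)m'(\zeta).
\]
Here $U$ is a scalar and $V=(V_1,V_2)$ is a vector. Our result reads
\begin{equation}\label{eq:G}
\Gamma(\alpha,\beta)\equiv-4(p\cdot q)\bigl\{m(1)\,(m(\zeta)\cdot q)\,U-m(1)^2\,(p\cdot V)\bigr\},
\end{equation}
modulo a term which is linear in $m$ when $p$ and $\beta$ are fixed. Both sides are homogeneous of degree six in $\alpha$. Both are invariant when $\mathrm{GL}(2,\mathbb R)$ acts on $\alpha$ and contragrediently on $\beta$. So \eqref{eq:G} holds whenever $p\cdot q\ne0$.

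\medskip\noindent
\emph{Step 3: substituting $P$ and $Q$.}
Prefix to a path $\gamma$ a loop which goes along $\exp(s_1x)\exp(s_2y)$ to a point $s=(s_1,s_2)$ of the plane, runs counterclockwise around a rectangle with sides $\epsilon,\epsilon'$, and returns the same way. The endpoint does not change. The coefficient of $\epsilon\epsilon'$ in $m(F)$ is $F(s)$, and in the series it is $c(s)\gamma$, where
\[
c(s)=\exp(s_1\ad x)\exp(s_2\ad y)\,c .
\]
At $s=0$, the elements $c,e,f,k$ are $c(s)$ and its derivatives $\partial_{s_1}$, $\partial_{s_2}$, $\partial_{s_1}^2$.

Prefix two such loops and take the coefficient of the product of their four sides. The linear term omitted in \eqref{eq:G} drops out, and we get
\[
\Gamma\bigl(c(s)c(s')\gamma,\beta\bigr)=-4(p\cdot q)\bigl\{((s+s')\cdot q)\,U-2\,p\cdot V\bigr\}.
\]
With three loops we get $0$. These identities are polynomial in the edge vectors, so they hold for all $p$ and $q$.

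Let $\xi$ be $x$ or $y$. From the rule $[X,Y]_\xi=XY_\xi-YX_\xi$ we find $c_x=-y$, $c_y=x$ and
\[
P_\xi=c^2x\,c_\xi-2ce\,c_\xi+ec\,c_\xi-\delta_{\xi x}c^3 .
\]
The identities above give $\Gamma(c^3,\beta)=0$ and
\begin{align*}
\Gamma(c^2x\,c_\xi,\beta)&=8q_1(c_\xi\cdot V)+8(c_\xi\cdot q)V_1,\\
\Gamma(ce\,c_\xi,\beta)=\Gamma(ec\,c_\xi,\beta)&=-4q_1(c_\xi\cdot q)U .
\end{align*}
Hence $\Gamma(P_\xi,\beta)=4\Phi_\xi(\beta)$, where
\[
\Phi_y=q_1^2U+4q_1V_1,\qquad \Phi_x=-q_1q_2U-2q_1V_2-2q_2V_1 .
\]

It remains to evaluate $\Phi_\xi$ on $Q_\xi=f\,k_\xi-k\,f_\xi$. Let $\gamma$ be a path with endpoint $q$ and signed area $T=m'(1)$. On $c(s)\gamma$ we have $U=5\,q\wedge s+16T$, and $V=5(q\wedge s)s+8Ts$ up to a term independent of $s$. Thus
\[
U=5q_1,\ V=(0,8T)\ \text{ on }f\gamma;\qquad
U=0,\ V=(-10q_2,0)\ \text{ on }k\gamma .
\]
A monomial $q_1^aq_2^b$ takes the value $a!\,b!$ on every word with $a$ letters $x$ and $b$ letters $y$. The function $q_1T$ takes the values $1,0,-1$ on $x^2y$, $xyx$, $yx^2$. So the four terms are as follows.
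\[
\begin{array}{l|l|c}
\text{function of }\gamma&\text{evaluated on}&\text{value}\\ \hline
\Phi_y(f\gamma)=5q_1^3&k_y=x^3&30\\
\Phi_y(k\gamma)=-40q_1q_2&-f_y=xy-2yx&40\\
\Phi_x(f\gamma)=-5q_1^2q_2-16q_1T&k_x=-3x^2y+3xyx-yx^2&42\\
\Phi_x(k\gamma)=20q_2^2&-f_x=y^2&40
\end{array}
\]
We conclude that $C(D)=4(30+40+42+40)=608$. \qed

\subsection{The dimension of $W_g$}\label{sub:dim}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
We quote two results. Kontsevich's theorem \cite{k1,k2,cv} gives
\[
\lim_{g\to\infty}H_1(\hg^+)^{\Sp}_{2n-2}\cong H^{2n-3}(\Out F_n;\Q)\qquad(n\ge2).
\]
Bartholdi's computation \cite{bar} gives $H_{11}(\Out F_7;\Q)\cong\Q$. Since $W_g$ is independent of $g\ge8$, it is $1$-dimensional in this range. The surjection $\widetilde C$ is therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:35}]
The lower bound follows from Theorem \ref{thm:main} (1) and (2). For a word $w=h_1\cdots h_n$, put $S(w)=\langle a_1,[h_1,[\dots[h_n,b_1]\dots]]\rangle$. Then $W_g$ is spanned by the $S(w)$ with $w$ a permutation of $a_2,b_2,\dots,a_7,b_7$. In $W_g$ we may rename indices and substitute $(a_i,b_i)\mapsto(b_i,-a_i)$, so we may assume that each $a_i$ precedes $b_i$.

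Call a pair of letters of $w$ an \emph{inversion} if it consists of a $b$ standing somewhere before an $a$. If $w$ has an inversion, then $w=w_1a_iw_2\,b_ia_j\,w_3b_jw_4$ for some $i\ne j$. By \eqref{eq:br}, the bracket of $\langle b_8,[b_i,a_j]\rangle$ with $S(w_1a_iw_2\,a_8\,w_3b_jw_4)$ is a signed sum of the values of $S$ on
\[
w_1a_iw_2[b_i,a_j]w_3b_jw_4,\quad
w_1[a_j,b_8]w_2a_8w_3b_jw_4,\quad
w_1a_iw_2a_8w_3[b_8,b_i]w_4 .
\]
Rename $(b_8,a_8)$ as $(a_i,-b_i)$ in the second expression, and $(a_8,b_8)$ as $(a_j,b_j)$ in the third. Of the six resulting words, one is $w$ and the other five have fewer inversions. By induction, $W_g$ is spanned by the $S(w)$ in which all the $a$'s precede all the $b$'s.

These elements have the form $\langle X(a_1,\dots,a_7),Y(b_1,\dots,b_7)\rangle$, with $X,Y$ in the space $\Lie(7)$ of multilinear Lie polynomials. Their classes are invariant under the diagonal action of $\mathfrak S_7$. They are antisymmetric in $X$ and $Y$, as one sees by substituting $(a_i,b_i)\mapsto(b_i,-a_i)$ for all seven indices. So $W_g$ is a quotient of $(\Lambda^2\Lie(7))_{\mathfrak S_7}$.

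The character of $\Lie(7)$ is $720$ at the identity, $-1$ at the $720$ seven-cycles, and $0$ elsewhere \cite[Chapter 8]{reu}. Exactly $232$ permutations have square $1$. The dimension of the last space is therefore
\[
\frac{(720^2+720)-(232\cdot720-720)}{2\cdot7!}=35 .\qedhere
\]
\end{proof}

\section{Final remark}

By Theorem \ref{thm:main} (3), our $C$ is a non-zero multiple of the cocycle of \cite{mss} for $g\ge8$. The same then holds for all $g\ge2$, since both maps commute with stabilization.

The construction extends to higher weights. For odd $n\ge7$, take trees with $2n$ leaves and multiply \eqref{eq:theta} by $\prod_{j=8}^n\det(u_{ji},v_{ji})_{i\le2}$. In Lemma \ref{lem:flag} the new factors contribute $\prod_{j=8}^n\epsilon_1\epsilon_2\epsilon_j=\epsilon_8\cdots\epsilon_n$. The same involution then shows that we obtain an invariant cocycle on $\hg(2n-2)$. We have not determined whether these cocycles are non-trivial for $n\ge9$.

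\begin{thebibliography}{99}

\bibitem{ar} A.~Ash and L.~Rudolph, \emph{The modular symbol and continued fractions in higher dimensions}, Invent. Math. 55 (1979), 241--250.

\bibitem{bar} L.~Bartholdi, \emph{The rational homology of the outer automorphism group of $F_7$}, New York J. Math. 22 (2016), 191--197.

\bibitem{bf} M.~Bestvina and M.~Feighn, \emph{The topology at infinity of $\Out(F_n)$}, Invent. Math. 140 (2000), 651--692.

\bibitem{chen} K.-T.~Chen, \emph{Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula}, Ann. of Math. 65 (1957), 163--178.

\bibitem{chu} K.~Chu, \emph{Classification of flat virtual pure tangles}, arXiv:1209.4589.

\bibitem{co} J.~Conant, \emph{The Lie Lie algebra}, arXiv:1505.01192.

\bibitem{ckv} J.~Conant, M.~Kassabov and K.~Vogtmann, \emph{Hairy graphs and the unstable homology of $\mathrm{Mod}(g,s)$, $\Out(F_n)$ and $\mathrm{Aut}(F_n)$}, J. Topol. 6 (2013), 119--153.

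\bibitem{cv} J.~Conant and K.~Vogtmann, \emph{On a theorem of Kontsevich}, Algebr. Geom. Topol. 3 (2003), 1167--1224.

\bibitem{gvw} M.~Grego, T.~V\'itek and T.~Willwacher, \emph{The homology of $\Out(F_8)$ and $\mathrm{Aut}(F_7)$}, arXiv:2609.30872.

\bibitem{k1} M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gel'fand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem{k2} M.~Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol.~II, Birkh\"auser, 1994, 97--121.

\bibitem{lev} J.~Levine, \emph{Addendum and correction to ``Homology cylinders: an enlargement of the mapping class group''}, Algebr. Geom. Topol. 2 (2002), 1197--1204.

\bibitem{ms} G.~Massuyeau and T.~Sakasai, \emph{Morita's trace maps on the group of homology cobordisms}, arXiv:1606.08244.

\bibitem{mo} S.~Morita, \emph{Abelian quotients of subgroups of the mapping class group of surfaces}, Duke Math. J. 70 (1993), 699--726.

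\bibitem{mss} S.~Morita, T.~Sakasai and M.~Suzuki, \emph{An abelian quotient of the symplectic derivation Lie algebra of the free Lie algebra}, arXiv:1608.07645.

\bibitem{oh} R.~Ohashi, \emph{The rational homology group of $\Out(F_n)$ for $n\le6$}, Experiment. Math. 17 (2008), 167--179.

\bibitem{reu} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\end{thebibliography}

\end{document}
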